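# A short proof of instance optimality in probability for $\ell^p$ minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saab and Yılmaz proved that equality-constrained $\ell^p$ minimization, $0<p<1$, is robust to unknown noise and $(2,2)$ instance optimal in probability for Gaussian and spherical measurement matrices. Their proof rests on a theorem of Wojtaszczyk and on the Gordon–Kalton estimate for $p$-convex bodies. We give a short, self-contained proof that uses neither. The non-convexity is handled by a single step of matching pursuit. The proof works whenever $N\ge 2M$, and for all $p\in(0,1]$ on the same event.

## 1. The theorem

Write $|\cdot|$ for the Euclidean norm, $\|z\|_p^p=\sum_i|z_i|^p$, and $z_T$ for $z$ with its entries outside $T$ set to zero. A vector is *$S$-sparse* if it has at most $S$ nonzero entries. Put
$$\sigma_S(x)_p=\min\{\|x-u\|_p:\ u\text{ is $S$-sparse}\}.$$
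For a real $M\times N$ matrix $A$, let $\Delta_p(b)$ be any minimizer of $\|z\|_p$ subject to $Az=b$.

Let $G$ be the $M\times N$ matrix with independent centred Gaussian entries of variance $1/M$, and let $g_1,\dots,g_N$ be its columns. Let $U$ have columns $g_i/|g_i|$. These are independent and uniform on the unit sphere.

**Theorem 1.** *There are absolute constants $c_1,C>0$ with the following property. Let $N\ge2M$, let $A=G$ or $A=U$, and put $C_p=(C/p)^{1/p}$. Call an integer $S$ admissible if $1\le S\le c_1M/\log(N/M)$.*

*(i) With probability at least $1-3e^{-M/200}$, for all $p\in(0,1]$, all admissible $S$, all $x\in\mathbb R^N$ and all $w\in\mathbb R^M$,*
$$|\Delta_p(Ax+w)-x|\le C_p\Big(|w|+\frac{\sigma_S(x)_p}{S^{1/p-1/2}}\Big).\tag{1}$$

*(ii) Fix $x\in\mathbb R^N$. With probability at least $1-4e^{-M/200}$, for all $p\in(0,1]$, all admissible $S$ and all $w\in\mathbb R^M$,*
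$$|\Delta_p(Ax+w)-x|\le 3C_p\big(|w|+\sigma_S(x)_2\big).\tag{2}$$

The main theorem of Saab and Yılmaz [SY, Theorem 2.14] asserts these two bounds for a fixed $p<1$ and $N\ge M(\log M)^2$. Its probabilities are $1-3e^{-c_2M}$ and $1-4e^{-c_3M}$, and all its constants may depend on $p$.

Theorem 1 contains that result in full. If $M\ge5$, then $(\log M)^2\ge2$. If $M\le4$, the probability bounds are negative and there is nothing to prove.

## 2. Previous work and what is new

**The case $p=1$.** This is due to Wojtaszczyk [W]. The key input is the *quotient property*: the image of the $\ell^1$ ball under $A$ contains a Euclidean ball of radius of order $\sqrt{\log(N/M)/M}$. That inclusion goes back to Gluskin [Gl]. A textbook treatment for Gaussian matrices with $N\ge2M$ is in [FR, Chapter 11]. Streamlined proofs of such inclusions for much more general distributions, based on Talagrand's inequality, are in [Me, GKKMR].

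**The case $p<1$.** The only proof I know is that of [SY]. The later variant of Shen and Li [SL] imports the $\ell^p$ quotient property from [SY] and follows the same reduction. The table compares that proof with ours.

| Step | In [SY] | Here |
|---|---|---|
| $\ell^1$ quotient property | Quoted from [W] | Proved by a union bound over vertices (Lemma 5) |
| Passage from $\ell^1$ to $\ell^p$ | The Gordon–Kalton lemma [GK], using Peck's formula for the distance to the convex hull, type constants, sign balancing, a dyadic recursion and an optimization over scales | One greedy step (Lemma 2) |
| Error bounds | Noiseless instance optimality, a simultaneous $\ell^2$ and $\ell^p$ lifting lemma, and a transfer theorem | One direct estimate (Lemma 3 and Proposition 4) |
| Restricted isometry and concentration | Quoted | Proved (Lemma 6) |

**What is new.** The contribution is the proof. Its main point is Lemma 2, which replaces the hardest part of [SY] by a one-line inequality for an extremal constant. Proposition 4 then needs no bound on the Euclidean norm of the lifted noise. No result from compressed sensing or the local theory of quasi-normed spaces is assumed.

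The statement also improves on [SY, Theorem 2.14]. It covers $N\ge2M$, and the sparsity range and the good events do not depend on $p$. Numerical constants are not optimized. The separate deterministic result [SY, Theorem 2.1] is neither used nor reproved.

**Credit for ingredients.**

- The contraction in Lemma 2 is the one behind the convergence of matching pursuit in finite dimensions [MZ]. Kalton and Litvak [KL, Section 2] use geometric series in $p$-convex sets, and a related step when the convex hull is almost Euclidean.
- The block decomposition and the cone inequality in Section 3 follow [CRT], as adapted to $p<1$ in [SY, FL]. Treating the tail of $x$ as noise follows [W].
- Lemma 5 is the polar form of the facet count of [DFM]. See [Mi] for a recent use with Gaussian polytopes.
- Lemma 6(a) is the standard net argument; see [BDDW].

## 3. The deterministic argument

Fix $p\in(0,1]$. We repeatedly use $(s+t)^p\le s^p+t^p$ for $s,t\ge0$.

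In this section $A$ has columns $a_1,\dots,a_N$ and satisfies, for some integer $k\ge1$ and some $\alpha>0$,
$$\tfrac12|u|\le|Au|\le2|u|\qquad\text{for all $k$-sparse }u,\tag{R}$$
$$\max_i|\langle a_i,y\rangle|\ge\alpha|y|\qquad\text{for all }y\in\mathbb R^M.\tag{Q}$$
By (R), $|a_i|\le2$. By (Q), $A$ is onto, so we may define
$$F(y)=\min\{\|z\|_p^p:\ Az=y\}.$$
Then $F(y+y')\le F(y)+F(y')$, $F(ty)=|t|^pF(y)$ and $F(a_i)\le1$.

**Lemma 2.** *For all $y\in\mathbb R^M$, $\ F(y)\le\frac8p\,\alpha^{p-2}|y|^p$.*

*Proof.* Let $D=\sup_{|y|=1}F(y)$. This is finite because $A$ has a linear right inverse. Given a unit vector $y$, use (Q) to choose $a=\pm a_i$ with $\langle a,y\rangle\ge\alpha$. Then
$$\big|y-\tfrac\alpha4a\big|^2\le1-\tfrac{\alpha^2}2+\tfrac{\alpha^2}4=1-\tfrac{\alpha^2}4 .$$
Since $(1-t)^{p/2}\le1-pt/2$ on $[0,1]$,
$$F(y)\le F\big(\tfrac\alpha4a\big)+F\big(y-\tfrac\alpha4a\big)\le\alpha^p+\Big(1-\frac{p\alpha^2}8\Big)D .$$
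Taking the supremum over $y$ gives $p\alpha^2D/8\le\alpha^p$. ∎

**Lemma 3.** *For all $h\in\mathbb R^N$, $\ |h|\le2|Ah|+5k^{1/2-1/p}\|h\|_p$.*

*Proof.* Order the entries of $h$ by decreasing magnitude. Split $h=h^0+h^1+\cdots$ into consecutive blocks of $k$ entries, the last possibly shorter. For $j\ge1$, each entry of $h^j$ has magnitude at most $k^{-1/p}\|h^{j-1}\|_p$. Hence
$$\Sigma:=\sum_{j\ge1}|h^j|\le k^{1/2-1/p}\sum_{j\ge0}\|h^j\|_p\le k^{1/2-1/p}\|h\|_p .$$
By (R), $|h^0|\le2|Ah^0|\le2|Ah|+4\Sigma$. Finally, $|h|\le|h^0|+\Sigma$. ∎

**Proposition 4.** *Suppose that $k\alpha^2\ge\gamma$ for some $\gamma\in(0,1]$, and that $1\le S\le k/400$. Then (1) holds for all $x$ and $w$, with $C=104/\gamma$.*

*Proof.* Write $\Delta_p(Ax+w)=x+h$, so that $Ah=w$. Let $T$ index $S$ entries of $x$ of largest magnitude. Put
$$\tau=S^{1/2-1/p}\sigma_S(x)_p=S^{1/2-1/p}\|x_{T^c}\|_p.$$
The triangle inequality for $\|\cdot\|_p^p$ and the minimality of $x+h$ give
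$$\|x_T\|_p^p-\|h_T\|_p^p+\|h_{T^c}\|_p^p-\|x_{T^c}\|_p^p\le\|x+h\|_p^p=F(Ax+w)\le\|x\|_p^p+F(w).$$
Rearranging,
$$\|h\|_p^p\le2\|h_T\|_p^p+2\|x_{T^c}\|_p^p+F(w).$$

Multiply this by $k^{p/2-1}$. For the first term on the right, use Hölder's inequality $\|h_T\|_p^p\le S^{1-p/2}|h|^p$ and $(S/k)^{1-p/2}\le1/20$. For the second, use $k\ge S$. For the third, use Lemma 2 and $(k\alpha^2)^{p/2-1}\le1/\gamma$. We obtain
$$k^{p/2-1}\|h\|_p^p\le\frac{|h|^p}{10}+2\tau^p+\frac8{\gamma p}|w|^p .$$
Lemma 3 now gives
$$|h|^p\le2|w|^p+5k^{p/2-1}\|h\|_p^p\le\frac{|h|^p}2+10\tau^p+\frac{42}{\gamma p}|w|^p .$$
Therefore $|h|^p\le\frac{104}{\gamma p}(|w|+\tau)^p$. ∎

## 4. The random matrices

Set
$$c=10^{-4},\qquad\rho=\frac NM\ge2,\qquad L=\log\rho,\qquad k=\Big\lfloor\frac{cM}L\Big\rfloor,\qquad\alpha=\frac12\sqrt{\frac{cL}M},$$
and assume $k\ge1$.

**Lemma 5.** *With probability at least $1-e^{-M}$, $\ \max_i|\langle g_i,y\rangle|\ge2\alpha|y|$ for all $y\in\mathbb R^M$.*

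*Proof.* By homogeneity, it suffices to show that
$$P=\{y:\ |\langle g_i,y\rangle|\le2\alpha\text{ for all }i\}$$
lies in the unit ball. Almost surely any $M$ columns of $G$ are linearly independent. Then $P$ is a bounded polytope, and we need only check its vertices. Each vertex is the solution of one of the $2^M\binom NM\le(2e\rho)^M$ systems
$$\langle g_i,y\rangle=2\alpha\varepsilon_i\quad(i\in I),\qquad\#I=M,\quad\varepsilon\in\{-1,1\}^I .$$

Fix $I$ and $\varepsilon$, and condition on $(g_i)_{i\in I}$. This determines the solution $y$. If $|y|>1$, the $N-M$ numbers $\langle g_j,y\rangle$, $j\notin I$, are independent centred Gaussians of variance greater than $1/M$. So $y\in P$ with conditional probability at most $q^{N-M}$, where $q=\mathbb P(\xi^2\le cL)$ and $\xi$ is standard normal. The lemma therefore fails with probability at most
$$(2e\rho\,q^{\rho-1})^M .$$

Since $2e^2<15$, it remains to check that $q^{\rho-1}\le1/(15\rho)$. If $\xi'$ is an independent copy of $\xi$, then
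$$q^2\le\mathbb P(\xi^2+\xi'^2\le2cL)=1-e^{-cL}=1-\rho^{-c}.$$

- If $2\le\rho\le1000$, then $q^2\le cL<30^{-2}$, so $q^{\rho-1}\le30^{1-\rho}\le1/(15\rho)$.
- If $\rho\ge1000$, then $q^2\le1-\rho^{-1/2}\le e^{-1/\sqrt\rho}$, so $q^{\rho-1}\le e^{-\sqrt\rho/3}\le1/(15\rho)$. ∎

The next lemma is standard. We include its proof to keep the paper self-contained.

**Lemma 6.** *(a) With probability at least $1-2e^{-M/200}$, both $G$ and $U$ satisfy (R).*

*(b) For fixed $v\in\mathbb R^N$ and $A\in\{G,U\}$, $\ \mathbb P(|Av|>2|v|)\le e^{-M/4}$.*

*Proof.* For a unit vector $v$, the variable $M|Gv|^2$ is chi-squared with $M$ degrees of freedom. Thus
$$\mathbb E\,e^{\lambda M|Gv|^2}=(1-2\lambda)^{-M/2}\qquad(\lambda<1/2).\tag{3}$$

(a) Markov's inequality and (3) with $\lambda=\pm1/10$ give
$$\mathbb P\Big(\big||Gv|^2-1\big|>\tfrac14\Big)\le\big(e^{-1/8}\sqrt{5/4}\big)^M+\big(e^{3/40}\sqrt{5/6}\big)^M\le2e^{-M/100}.$$
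For each set $J$ of $k$ coordinates, take a $\frac14$-net of the unit sphere of $\mathbb R^J$ with at most $9^k$ points. Such a net exists by comparing volumes. In total there are at most $(9eN/k)^k$ points. The function $t\mapsto t\log(9eN/t)$ increases on $(0,N]$, and $L>1/2$, so
$$k\log\frac{9eN}k\le\frac{cM}L\Big(L+\log L+\log\frac{9e}c\Big)\le28cM<\frac M{200}.$$
Hence, with probability at least $1-2e^{-M/200}$, every net point $v$ satisfies $\big||Gv|^2-1\big|\le\frac14$.

Work on this event. Let $G_J$ be the submatrix with columns in $J$, and let $H=G_J^{\mathsf T}G_J-\mathrm{Id}$. For a unit vector $u\in\mathbb R^J$ with nearest net point $v$,
$$|\langle Hu,u\rangle|\le|\langle Hv,v\rangle|+|\langle H(u+v),u-v\rangle|\le\tfrac14+\tfrac12\|H\|.$$
As $H$ is symmetric, its operator norm satisfies $\|H\|\le\frac12$. So $\frac12|u|^2\le|Gu|^2\le\frac32|u|^2$ for all $k$-sparse $u$. In particular $\frac12\le|g_i|^2\le\frac32$, and rescaling the columns gives $\frac13|u|^2\le|Uu|^2\le3|u|^2$. Both matrices satisfy (R).

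(b) Let $|v|=1$. For $G$, Markov's inequality and (3) with $\lambda=1/4$ give the bound $2^{M/2}e^{-M}\le e^{-M/4}$.

For $U$, the lengths $|g_i|$ are independent of $U$ and have common mean
$$m\ge M^{-1/2}\,\mathbb E\|g_i\|_1=\sqrt{2/\pi}.$$
Hence $\mathbb E[Gv\mid U]=m\,Uv$. Jensen's inequality and (3) give $\mathbb E\,e^{m^2M|Uv|^2/4}\le2^{M/2}$. Therefore $\mathbb P(|Uv|>2)\le2^{M/2}e^{-2M/\pi}\le e^{-M/4}$. ∎

## 5. Proof of Theorem 1

Take $c_1=c/400$, $\gamma=c^2/8$ and $C=104/\gamma$. We may assume that an admissible $S$ exists. Every admissible $S$ satisfies $400S\le k$, because $400S$ is an integer not exceeding $cM/L$. In particular $k\ge1$, so $k\ge cM/(2L)$ and $k\alpha^2\ge\gamma$.

(i) The events of Lemmas 5 and 6(a) hold together with probability at least $1-3e^{-M/200}$, and they do not involve $p$. On their intersection, $G$ and $U$ satisfy (R). Both also satisfy (Q), since $|g_i|\le2$. Proposition 4 gives (1).

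(ii) It suffices to treat the largest admissible $S$, since $\sigma_S(x)_2$ is nonincreasing in $S$. Let $T$ index $S$ entries of $x$ of largest magnitude. Put $v=x-x_T$, so that $|v|=\sigma_S(x)_2$. By Lemma 6(b), with probability at least $1-4e^{-M/200}$ the event in (i) holds and $|Av|\le2|v|$.

Now $Ax+w=Ax_T+(Av+w)$. Apply (1) to the $S$-sparse vector $x_T$ with noise $Av+w$:
$$|\Delta_p(Ax+w)-x|\le C_p|Av+w|+|v|\le3C_p\big(|w|+\sigma_S(x)_2\big).$$
This is (2). ∎

## 6. A remark on $p$-convex bodies

The argument of Lemma 2 also proves the geometric lemma used in [SY], which is the Euclidean case of the Gordon–Kalton estimate. Let $B$ be the Euclidean unit ball. Let $K$ be a $p$-convex body, that is, a compact star-shaped neighbourhood of $0$ whose gauge $\|\cdot\|_K$ has subadditive $p$-th power. Symmetry is not assumed. Then, for any $\alpha>0$,
$$\alpha B\subset\operatorname{conv}K\subset B\quad\Longrightarrow\quad(p/2)^{1/p}\,\alpha^{2/p-1}B\subset K .$$

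To see this, let $D=\sup_{|y|=1}\|y\|_K^p<\infty$. For each unit vector $y$ there is $a\in K$ with $\langle a,y\rangle\ge\alpha$, and then $|y-\alpha a|^2\le1-\alpha^2$. Subadditivity gives $D\le\alpha^p+(1-p\alpha^2/2)D$. Hence $D\le(2/p)\alpha^{p-2}$, which is the claim.

The constant $C(p)$ of [SY] may therefore be replaced by $(2/p)^{1/p}$. At $p=1/2$ this is $16$, compared with about $6\cdot10^4$. For symmetric bodies, a constant of the form $(C/p)^{1/p}$ can also be extracted from [KL, Section 2], by way of the dyadic sign-balancing argument.
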